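\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}

\title[A short proof of Hartogs extension]{A short proof of Hartogs extension for holomorphic parabolic and reductive geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of McKay's theorem that holomorphic effective parabolic and reductive geometries extend uniquely from a domain over a Stein manifold to its envelope of holomorphy.
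We describe the bundle of the geometry by a parallel tensor, extend the tensor, and use parallel transport to see that it does not degenerate.
The proof needs no theory of Stein principal bundles, no divisors and no finite generation of invariants.
\end{abstract}

\maketitle
\tableofcontents

\section{Statement of the theorems}

The terminology is explained in section~\ref{section:definitions}.
Holomorphic functions on a domain over a Stein manifold extend to its envelope of holomorphy.
Holomorphic Cartan geometries need not \cite{McKay:2009}, but McKay proved that the reductive and the parabolic ones do: \cite{McKay:2016} theorems 1.1 and 1.2.
We give a more elementary proof of both of his theorems.

\begin{theorem}\label{theorem:reductive}
Suppose that \(M\) is a domain over a Stein manifold, that \(f\colon M\to\hat M\) is its envelope of holomorphy, and that \((X,G)\) is an effective reductive model with \(X\) connected.
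Then any holomorphic \((X,G)\)-geometry on \(M\) is isomorphic to the pullback by \(f\) of one on \(\hat M\).
The extension is unique: any isomorphism between the pullbacks of two holomorphic \((X,G)\)-geometries on \(\hat M\) is the pullback of exactly one isomorphism.
\end{theorem}

\begin{theorem}\label{theorem:parabolic}
The same conclusions hold for every effective parabolic model \((X,G)\).
\end{theorem}

No condition is imposed on torsion or curvature.

\subsection{Earlier work}

The closest work is \cite{McKay:2016}, which we cite with the numbering of its arXiv version.
It completes the results of \cite{McKay:2009} and contains the only proof of theorem~\ref{theorem:parabolic} that we know of.
We owe our plan to it: reduce to a reductive structure group using a connection on the canonical bundle, extend the reduced bundle, and then extend the Cartan connection.
We assume none of its results, and we replace its main tools as follows.
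\begin{enumerate}
\item
To extend sections of vector bundles, McKay determines the envelope of holomorphy of a principal bundle, using theorems of Matsushima and Morimoto.
To keep the Cartan connection nondegenerate, he proves that every hypersurface in \(\hat M\) meets the image of \(M\).
To find connections he uses the Atiyah class.
Lemma~\ref{lemma:sections} below does all three jobs by projecting from a trivial bundle.
\item
To extend a reductive reduction, he builds an auxiliary Cartan geometry with a different model, and uses Hilbert's finiteness theorem to make a homogeneous space into an affine variety.
We use parallel transport, so we need no second model, and never need to know that an orbit is closed.
\item
To reduce a parabolic geometry, he computes the stabilizers of an affine action by solving equations inductively in a Chevalley basis, for every dominant character.
One character is enough for extension.
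Once the affine space is moved into the Lie algebra by the Killing form, the computation becomes the invertibility of a triangular matrix.
\end{enumerate}

Several of the ingredients are known in other settings.
The description of a reductive group as the stabilizer of a tensor is in Deligne \cite{Deligne:1982} proposition 3.1.
Extension of connections, and the device of extending a matrix together with its inverse, occur in \cite{McKay:2009}.
Reductions of a parabolic geometry to a Levi subgroup are the Weyl structures of \v{C}ap and Slov\'ak, who identify them with connections on suitable line bundles in the smooth category, \cite{Cap/Slovak:2003} theorem 3.12; see also \cite{McKay:2025} for the holomorphic category.
Lemma~\ref{lemma:affine} is a case of a classical conjugacy lemma.
Calderbank, Diemer and Sou\v{c}ek \cite{CDS:2005} section 2 base their treatment of Weyl structures on the same lemma for the grading element.

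\section{Definitions}\label{section:definitions}

All bundles, sections, connections and reductions of structure group are holomorphic.
Isomorphisms of bundles cover the identity map of the base.

\subsection{Envelopes of holomorphy}

Throughout, \(M\) is a \emph{domain over a Stein manifold}: a connected complex manifold admitting a local biholomorphism to a Stein manifold.
Its \emph{envelope of holomorphy}, constructed by Rossi \cite{Rossi:1963}, is a connected Stein manifold \(\hat M\) with a local biholomorphism \(f\colon M\to\hat M\) for which \(f^*\colon\mathcal O(\hat M)\to\mathcal O(M)\) is bijective.
We do not assume that \(f\) is injective.
An object on \(M\) \emph{extends} if it is the pullback of an object of the same kind on \(\hat M\).
Note that \(TM=f^*T\hat M\).
Since \(f(M)\) is open, the only closed analytic subset of \(\hat M\) containing \(f(M)\) is \(\hat M\); we refer to this as the \emph{identity theorem}.

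\subsection{Models}

A \emph{model} \((X,G)\) is a complex homogeneous space \(X=G/H\).
Write \(o\in X\) for the point with stabilizer \(H\), and \(\fh\subset\fg\) for the Lie algebras of \(H\subset G\).
Let \(V:=\fg/\fh\), with isotropy representation \(\rho\colon H\to\GL(V)\).
The model is
\begin{itemize}
\item \emph{effective} if only the identity of \(G\) acts trivially on \(X\),
\item \emph{reductive} if \(G\) is linear algebraic and \(H\) is a reductive algebraic subgroup, not necessarily connected,
\item \emph{parabolic} if \(G\) is connected and semisimple and \(H\) is a parabolic subgroup.
\end{itemize}
In the last two cases \(H\subset G\) are linear algebraic groups, and we consider only models with this property.
All that we use about reductive groups is that their finite dimensional algebraic representations are completely reducible.

\subsection{Cartan geometries}

Take a principal right \(H\)-bundle \(\pi\colon E\to M\).
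Denote by \(r_h\) the action of \(h\in H\), and by \(\vec A\) the vector field generated by \(A\in\fh\).
A \emph{Cartan connection} is a \(\fg\)-valued 1-form \(\omega\) on \(E\), a linear isomorphism on each tangent space, with \(r_h^*\omega=\Ad_h^{-1}\omega\) and \(\omega(\vec A)=A\).
Equivalently, it is an isomorphism
\begin{equation}\label{equation:Cartan}
\omega\colon TE/H\to E\times^H\fg
\end{equation}
of vector bundles on \(M\) which is the identity on their common subbundle \(E\times^H\fh\).
The pair \((E,\omega)\) is an \emph{\((X,G)\)-geometry} \cite{Sharpe:1997}.
An \emph{isomorphism} of geometries is an isomorphism of principal bundles matching their Cartan connections.

\subsection{Frames and reductions}

Let \(FM\) be the principal \(\GL(V)\)-bundle of linear isomorphisms \(V\to T_mM\), \(m\in M\).
An \((X,G)\)-geometry gives a map
\[
u\colon E\to FM,\qquad u(e)(A+\fh):=\pi_*\omega_e^{-1}(A),
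\]
which satisfies \(u(eh)=u(e)\rho(h)\).

A map \(t\) from a principal \(\Gamma\)-bundle to a \(\Gamma\)-space is \emph{equivariant} if \(t(eg)=g^{-1}t(e)\).
If \(t\) is holomorphic and equivariant, with values in a homogeneous space \(\Gamma/L\), then the preimage of the identity coset is an \emph{\(L\)-reduction}, i.e.\ a principal \(L\)-subbundle.

\section{Extension of sections and connections}

We need one fact about Stein manifolds, a standard consequence of Cartan's theorems A and B.

\begin{theorem}[see Forster \cite{Forster:1967} \S6]\label{theorem:summand}
Every vector bundle on a connected Stein manifold is a direct summand of a trivial vector bundle of finite rank.
\end{theorem}

\begin{lemma}\label{lemma:sections}
Suppose that \(B\) and \(B'\) are vector bundles on \(\hat M\).
\begin{enumerate}
\item Every section of \(f^*B\) extends uniquely to a section of \(B\).
\item Every isomorphism \(f^*B\to f^*B'\) extends uniquely to an isomorphism \(B\to B'\).
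\item The bundle \(B\) has a connection, and every connection on \(f^*B\) extends to a connection on \(B\).
\end{enumerate}
\end{lemma}
\begin{proof}
Write \(B\) as a summand of \(\hat M\times\mathbb C^r\).

(1) A section of \(f^*B\) is a list of \(r\) functions on \(M\).
Extend them and project to \(B\).
Uniqueness is the identity theorem.

(2) Extend the isomorphism and its inverse by (1).
The extensions are inverse to one another by the identity theorem.

(3) Differentiating and then projecting to \(B\) is a connection on \(B\).
Any connection on \(f^*B\) differs from the pullback of this one by a section of \(f^*(T^*\hat M\otimes\End B)\), which extends by (1).
\end{proof}

\section{From bundles to geometries}

\begin{lemma}\label{lemma:geometry}
An \((X,G)\)-geometry on \(M\) extends if its principal bundle does.
Every isomorphism between the pullbacks of two \((X,G)\)-geometries on \(\hat M\) extends uniquely.
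\end{lemma}
\begin{proof}
If \(E=f^*\hat E\), then by lemma~\ref{lemma:sections} the isomorphism \eqref{equation:Cartan} extends to an isomorphism \(T\hat E/H\to\hat E\times^H\fg\).
By the identity theorem this is the identity on \(\hat E\times^H\fh\), so it is a Cartan connection.

Next take an isomorphism of geometries \(f^*\hat E_1\to f^*\hat E_2\).
Embed \(H\) as a closed algebraic subgroup of some \(\GL(U)\).
The induced isomorphism of vector bundles extends uniquely to an isomorphism \(\Phi\colon\hat E_1\times^HU\to\hat E_2\times^HU\).
In local trivializations of \(\hat E_1\) and \(\hat E_2\), \(\Phi\) is a function valued in \(\GL(U)\).
The condition that its value lie in \(H\) does not depend on the trivializations, and defines a closed analytic subset of \(\hat M\) containing \(f(M)\).
So it holds everywhere, i.e.\ \(\Phi\) comes from a unique isomorphism \(\hat E_1\to\hat E_2\).
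This matches the Cartan connections over \(f(M)\), hence everywhere.
\end{proof}

\section{Reductive reductions and parallel tensors}

\begin{theorem}[Chevalley; see \cite{Borel:1991} theorem 5.1]\label{theorem:Chevalley}
Every algebraic subgroup of \(\GL(V)\) is the stabilizer of a line in some finite dimensional algebraic representation of \(\GL(V)\).
\end{theorem}

\begin{proposition}\label{proposition:reduction}
Suppose that \((X,G)\) is effective, that \(X=G/H\) is connected, and that \(L\subset H\) is a reductive algebraic subgroup.
An \((X,G)\)-geometry \((E,\omega)\) on \(M\) extends if \(E\) has an \(L\)-reduction \(Q\).
\end{proposition}
\begin{proof}
We first check, as in \cite{McKay:2016} lemma 6.1, that \(\rho\) is injective on \(L\).
Split \(\fg=\fh\oplus\fm\) as an \(L\)-module.
If \(h\in L\) acts trivially on \(V\cong\fm\), then \(h\) fixes the points \(\exp(A)o\), \(A\in\fm\), which fill a neighborhood of \(o\).
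So \(h\) acts trivially on the connected manifold \(X\), and \(h=1\).
Hence \(\rho\) identifies \(L\) with an algebraic subgroup of \(\GL(V)\), and \(u\) identifies \(Q\) with an \(L\)-reduction of \(FM\).

By theorem~\ref{theorem:Chevalley}, \(L\) is the stabilizer of a line in a \(\GL(V)\)-module \(U\).
Let \(w\in W:=\End U\) be an \(L\)-equivariant projection onto that line.
Anything commuting with \(w\) preserves its image, so the stabilizer of \(w\) in \(\GL(V)\) is exactly \(L\).
The equivariant map
\[
t\colon FM\to W,\qquad t(qg):=g^{-1}\cdot w\quad\text{for } q\in Q,\ g\in\GL(V),
\]
is a section of the vector bundle \(FM\times^{\GL(V)}W\), and \(Q=t^{-1}(w)\).
Compose \(\omega|_Q\) with an \(L\)-equivariant projection of \(\fg\) onto the Lie algebra of \(L\).
The result is a connection on \(Q\), which induces a connection \(\nabla\) on \(TM\).
Since \(t\) is constant on \(Q\), we have \(\nabla t=0\).

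By lemma~\ref{lemma:sections}, \(t\) and \(\nabla\) extend, say to \(\hat t\colon F\hat M\to W\) and \(\hat\nabla\).
By the identity theorem \(\hat\nabla\hat t=0\), so \(\hat t\) is constant along horizontal paths in \(F\hat M\).
As \(\hat M\) is connected, a horizontal path joins any frame to a frame above \(f(M)\).
Therefore all values of \(\hat t\) lie in the orbit of \(w\).
Like any orbit of an algebraic group, this is a locally closed complex submanifold, and it is isomorphic to \(\GL(V)/L\).
So \(\hat Q:=\hat t^{-1}(w)\) is an \(L\)-reduction of \(F\hat M\), with \(f^*\hat Q=Q\).
Thus \(E=Q\times^LH\) is the pullback of \(\hat Q\times^LH\), and lemma~\ref{lemma:geometry} applies.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theorem:reductive}]
Take \(L=H\) and \(Q=E\) in proposition~\ref{proposition:reduction}.
Lemma~\ref{lemma:geometry} gives uniqueness.
\end{proof}

\section{Parabolic subgroups}

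Now suppose that \((X,G)\) is parabolic, and write \(P\) and \(\fp\) for \(H\) and \(\fh\).
We recall the standard description of \(P\); see \cite{Cap/Slovak:2009} sections 3.1 and 3.2.
There is a Levi decomposition \(P=N\rtimes L\), with \(N\) connected and \(L\) a reductive algebraic group, and a Lie algebra grading \(\fg=\bigoplus_j\fg_j\) in which \(L\) and \(N\) have Lie algebras
\[
\fl=\fg_0,\qquad\fn=\bigoplus_{j>0}\fg_j.
\]
In the Killing form \(\langle\ ,\ \rangle\) we have \(\fp^\perp=\fn\).
There is a Cartan subalgebra \(\ft\) of \(\fg\) inside \(\fl\).
Each root space lies in some \(\fg_j\), and the degree \(j\) is a linear function of the root.
Let \(\Delta_N\) be the set of roots of positive degree.
The weights of \(V=\fg/\fp\) are their negatives.

Define \(\chi\in\fp^*\) and \(\Lambda\subset\fg\) by
\[
\chi(A):=-\tr\left(\ad A\colon V\to V\right),\qquad
\Lambda:=\left\{Y\in\fg : \langle Y,A\rangle=\chi(A)\text{ for all }A\in\fp\right\}.
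\]
Then \(\Lambda\) is a translate of \(\fp^\perp=\fn\).
It is invariant under the adjoint action of \(P\), because \(\chi\) and the Killing form are.

\begin{lemma}\label{lemma:affine}
As a \(P\)-space, \(\Lambda\cong P/L\).
\end{lemma}
\begin{proof}
Elements of \(\fn\) act nilpotently, so \(\chi\) vanishes on \(\fn\) and \(\Lambda\subset\fn^\perp=\fl\oplus\fn\).
Hence \(\Lambda\) meets \(\fl\) in a single point \(Z\), which \(L\) must fix.
In particular \(Z\) commutes with \(\ft\), so lies in \(\ft\), where it is dual to \(\chi|_{\ft}=\sum_{\alpha\in\Delta_N}\alpha\).

We verify the well known inequality
\[
\beta(Z)=\sum_{\alpha\in\Delta_N}\langle\alpha,\beta\rangle>0\qquad\text{for }\beta\in\Delta_N.
\]
The reflection \(s_\beta\) permutes the set \(S:=\Delta_N\cap s_\beta\Delta_N\) and reverses inner products with \(\beta\), so the terms with \(\alpha\in S\) sum to zero.
If \(\alpha\in\Delta_N\) and \(\langle\alpha,\beta\rangle\le0\), then \(s_\beta\alpha=\alpha+k\beta\) with \(k\ge0\) has positive degree, so \(\alpha\in S\).
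The remaining terms are therefore positive, and the term \(\alpha=\beta\) is among them.

Take any \(Y\in\Lambda=Z+\fn\).
Since \(\ad(Y-Z)\) raises degrees, \(\ad Y\colon\fn\to\fn\) is triangular in a basis of root vectors ordered by degree, with nonzero diagonal entries \(\beta(Z)\).
So \([\fn,Y]=\fn\): the \(N\)-orbit of \(Y\) is open in \(\Lambda\), with discrete stabilizer.
As \(\Lambda\) is connected, there is just one orbit, and \(n\in N\mapsto\Ad_nZ\in\Lambda\) is a covering map.
An affine space is simply connected, so this map is bijective.
Hence \(P=NL\) acts transitively, and the stabilizer of \(Z\) is \(L\).
\end{proof}

\section{Extension of parabolic geometries}

\begin{proof}[Proof of theorem~\ref{theorem:parabolic}]
Let \((E,\omega)\) be an \((X,G)\)-geometry on \(M\).
By lemma~\ref{lemma:sections}, \(T\hat M\) has a connection.
Pull it back to \(TM\), and let \(\gamma\) be its connection form on \(FM\).
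Consider the 1-form \(\phi:=-\tr u^*\gamma\) on \(E\), which represents the induced connection on the canonical bundle.
Since \(u(ep)=u(e)\rho(p)\), the form \(\phi\) is \(P\)-invariant and \(\phi(\vec A)=\chi(A)\) for \(A\in\fp\).

Both \(\omega\) and the Killing form are nondegenerate, so
\[
\phi=\langle z,\omega\rangle
\]
for a unique holomorphic map \(z\colon E\to\fg\).
The two properties of \(\phi\) say that \(z(ep)=\Ad_p^{-1}z(e)\) and that \(z\) takes its values in \(\Lambda\).
By lemma~\ref{lemma:affine}, \(z\) is an equivariant map \(E\to P/L\), so \(E\) has an \(L\)-reduction.
The geometry extends by proposition~\ref{proposition:reduction}, and the extension is unique by lemma~\ref{lemma:geometry}.
\end{proof}

\end{document}
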